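\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CR}{\mathcal{CR}}
\newcommand{\MR}{\mathcal{MR}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Card}{Card}

\title{Return words of linear involutions and\\ connectedness of the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Berth\'e, Delecroix, Dolce, Perrin,
Reutenauer and Rindone: in the natural coding of a linear involution without
connection, the mixed first return words to any word form a symmetric basis of
the free group. The same argument shows that the prime words with respect to a
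subgroup of finite index form a symmetric basis of that subgroup. The proof
rests on a count of division points and on the connectedness of the interval.
It uses no surfaces, no extension or Rauzy graphs, and no minimality theorem.
\end{abstract}

\section{Introduction}

A linear involution cuts two copies of an interval into finitely many pieces and
rearranges these pieces isometrically. Such maps, due to Danthony and
Nogueira~\cite{DN}, include interval exchanges with or without flips. The pieces
are indexed by the letters of an alphabet $A$ and by their inverses, so that the
finite itineraries form a subset $S$ of the free group $F_A$, called the natural
coding.

Berth\'e, Delecroix, Dolce, Perrin, Reutenauer and Rindone
\cite[Theorems 6.4 and 6.9]{BDDPRR} obtained the following two results for every
linear involution without connection. We reprove both in the same generality.
\begin{itemize}
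\item For each $w\in S$, the mixed first return words to $w$ form a symmetric
basis of $F_A$ (Theorem~\ref{thm:return}).
\item For each subgroup $G$ of finite index in $F_A$, the prime words of $S$
with respect to $G$ form a symmetric basis of $G$ (Theorem~\ref{thm:prime}).
\end{itemize}

We know of two earlier proofs. The one in~\cite{BDDPRR} is geometric. It
suspends the involution to a measured foliation, identifies $F_A$ with the
fundamental group of a punctured surface, and changes the cross-section. It
relies on minimality~\cite{Keane,BL}, on the admissibility of the intervals
attached to words~\cite{DP} and, for prime words, on ramified coverings. The one
in~\cite{Specular} is combinatorial, and applies to the larger class of
recurrent specular sets. It first shows that the extension graphs of the
nonempty words of $S$ are trees, and then builds on the theory of tree sets and
bifix codes. In that theory, return words are shown to generate the free group
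by folding Rauzy graphs~\cite{Tree}; see~\cite{GO,GGLS} for later developments
of the method. Recurrence is a hypothesis there, and has to be established
separately.

The present proof consists of two lemmas, both derived directly from the
definition of the involution. The first one bounds the number of return words by
counting division points. The second one says that a function of an orbit which
can be computed from a bounded part of the future, and which is unchanged by
time reversal, is constant. Indeed, in the absence of connections each point of
the interval is regular in at least one direction of time, so that the function
is locally constant. We apply this to the word read up to an occurrence of $w$
or $w^{-1}$, taken modulo the subgroup generated by the return words, and find
that this subgroup has only one coset. Orientability and flips play no role, and
the only results that we quote are two textbook facts about free groups.

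Several ingredients come from earlier work. Obtaining a basis from a generating
set of the right size is the plan followed in~\cite{Tree,Specular}. Return words
are counted as the leaves of a tree by Balkov\'a, Pelantov\'a and
Steiner~\cite{BPS}, and counting by discontinuities is classical for interval
exchanges (see~\cite{Vuillon}). Our finiteness argument is the one behind
Poincar\'e recurrence, and the comparison of suffixes by their cosets is
standard for group codes (see~\cite{Bifix}). The maps of
Lemma~\ref{lem:constant} are a set-valued form of the cobounding maps which are
related to return words in~\cite{Density}. The link between coboundaries and
connectedness appears, for extension graphs, in~\cite{BCE}. Our contribution is
to make such a map invariant under time reversal, so that the connectedness of
the interval itself can be used, and to do so without knowing beforehand that
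every orbit meets $w$ or $w^{-1}$.

\bigskip

Sections~\ref{sec:words} and~\ref{sec:involutions} fix the notation for free
groups and for linear involutions. The two lemmas are proved in
Section~\ref{sec:lemmas}, and the two theorems in Section~\ref{sec:return}.

\section{Words, free groups and symmetric bases}\label{sec:words}

This section collects what we need about free groups.

Let $A$ be an alphabet with $k\ge1$ elements. Letters and words are taken on
$A\cup A^{-1}$, the empty word is $\varepsilon$, and $F_A$ is identified with
the set of reduced words. For a subgroup $H$, we write $F_A/H$ for the set of
cosets $gH$. The group $F_A$ acts transitively on it by left multiplication.

\begin{definition}[Symmetric basis]
A set $Y\subset F_A$ is \emph{symmetric} if $Y=Y^{-1}$. It is a \emph{symmetric
basis} of a subgroup $G$ if $Y=X\cup X^{-1}$ for some basis $X$ of $G$.
\end{definition}

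We use two classical facts~\cite[Chapter I]{LS}. By Schreier's formula, a
subgroup of finite index $d$ in $F_A$ is free of rank $d(k-1)+1$. By a theorem
of Nielsen, a generating set with at most $\rho$ elements of a free group of
finite rank $\rho$ has exactly $\rho$ elements and is a basis. Together they
give the following criterion.
\begin{itemize}
\item[$(\ast)$] \emph{If a symmetric set $Y$ generates a subgroup $G$ of finite
index $d$ and $\Card(Y)\le 2+d(2k-2)$, then $Y$ is a symmetric basis of $G$.}
\end{itemize}
Indeed, the nontrivial elements of $Y$ come in pairs $y\ne y^{-1}$. Taking one
from each pair gives a generating set $X$ with at most $d(k-1)+1$ elements. Thus
$X$ is a basis, and $Y=X\cup X^{-1}$ by cardinality.

\section{Linear involutions}\label{sec:involutions}

Here we recall the definitions of~\cite{BDDPRR} and describe the effect of time
reversal on codings.

\subsection{Definition}

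Let $I$ be a bounded open interval and $\hat I=I\times\{0,1\}$. Removing a set
$\Sigma$ of $2k-2$ \emph{division points} from $\hat I$ leaves $2k$ nonempty
open intervals, which we label $I_a$ for $a\in A\cup A^{-1}$. Let $\sigma_1$ be
an involution of $\hat I\setminus\Sigma$ which maps each $I_a$ onto $I_{a^{-1}}$
by a translation or a symmetry, and let $\sigma_2(x,\delta)=(x,1-\delta)$. The
map $T=\sigma_2\sigma_1$ is a \emph{linear involution}. It is a bijection from
$\hat I\setminus\Sigma$ onto $\hat I\setminus\sigma_2(\Sigma)$, and
\begin{equation}\label{eq:reverse}
\sigma_2T\sigma_2=T^{-1}.
\end{equation}

\begin{definition}[Connection]
A \emph{connection} is a triple $(x,y,n)$ with $x\in\sigma_2(\Sigma)$,
$y\in\Sigma$, $n\ge0$ and $T^nx=y$.
\end{definition}

\subsection{Natural coding}

Let $\Omega$ be the set of points $z\in\hat I$ such that $T^nz$ is defined for
all $n\in\Z$. It is invariant under $T$ and $\sigma_2$. Its complement is
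countable, so it is dense. For $z\in\Omega$ and $n\in\Z$, let $a_n=a_n(z)$ be
the letter such that $T^nz\in I_{a_n}$. We call $(a_n)_{n\in\Z}$ the
\emph{coding} of $z$.

\begin{definition}[Natural coding]
The \emph{natural coding} of $T$ is the set $S$ of finite factors of the codings
of the points of $\Omega$.
\end{definition}

Define $g_n=g_n(z)\in F_A$ by $g_0=\varepsilon$ and $g_{n+1}=g_na_n$ for all
$n\in\Z$. Thus $g_i^{-1}g_j=a_i\cdots a_{j-1}$ for $i\le j$.
By~\eqref{eq:reverse} we have $T^n\sigma_2z=\sigma_2T^{-n}z=\sigma_1T^{-n-1}z$,
whence $a_n(\sigma_2z)=a_{-n-1}(z)^{-1}$. So $\sigma_2$ reverses the coding and
inverts its letters, while $T$ shifts it. It follows that
\begin{equation}\label{eq:g}
g_n(\sigma_2z)=g_{-n}(z),\qquad g_{n+1}(z)=a_0(z)\,g_n(Tz).
\end{equation}
The words of $S$ are reduced, because $T(I_a)=\sigma_2(I_{a^{-1}})$ does not
meet $I_{a^{-1}}$. Thus $S$ is a symmetric subset of $F_A$, and it contains all
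the $g_n(z)$.

\section{Intervals and cosets}\label{sec:lemmas}

We now prove the two lemmas. The first will supply the bound required
by~$(\ast)$, and the second the generation.

\subsection{Counting extensions}

Set $E_\varepsilon=\hat I$ and $E_{va}=T(E_v\cap I_a)$ for a word $v$ and a
letter $a$. In other words, $z\in E_{b_1\cdots b_n}$ means that
$T^{-n}z\in I_{b_1},\ldots,T^{-1}z\in I_{b_n}$. Hence, if $E_v$ meets $E_{v'}$,
one of $v,v'$ is a suffix of the other. For $v\ne\varepsilon$, the set $E_v$ is
a possibly empty open interval, by induction. Since $\Omega$ is dense, we have
$v\in S$ if and only if $E_v\ne\emptyset$.

For $v\in S$, let $r(v)$ be the number of letters $a$ with $va\in S$, and let
$e(v)=\Card(E_v\cap\Sigma)$. As $r(v)$ counts the intervals $I_a$ which meet
$E_v$, we get
\begin{equation}\label{eq:r}
r(v)=1+e(v)\quad\text{for }v\ne\varepsilon,\qquad
r(\varepsilon)=2+e(\varepsilon).
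\end{equation}

Let $w\in S$, possibly empty. We say that $P\subset S$ is \emph{rooted at $w$}
if it contains $w$ and $w^{-1}$, each of its words begins with $w$ or $w^{-1}$,
and it contains the prefixes of length at least $|w|$ of its words. We write
$\partial P$ for the set of words $va\in S\setminus P$ with $v\in P$ and $a$ a
letter.

\begin{lemma}\label{lem:count}
Let $P$ be rooted at $w$, and assume that no word has more than $d$ suffixes in
$P$. Then $P$ is finite and $\Card(\partial P)\le 2+d(2k-2)$.
\end{lemma}

\begin{proof}
By hypothesis, each point of $\hat I$ lies in at most $d$ of the sets $E_v$ with
$v\in P$. Writing $\lambda$ for the Lebesgue measure, we therefore have
\[
\sum_{v\in P}e(v)\le d(2k-2),\qquad
\sum_{v\in P}\lambda(E_v)\le d\,\lambda(\hat I).
\]
By the first inequality, there is $n>|w|$ such that $e(v)=0$ for all $v\in P$
with $|v|\ge n$. For such a word, $E_v$ lies in a single $I_a$, so $va$ is its
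only extension in $S$ by a letter, and $\lambda(E_{va})=\lambda(E_v)$. Hence the
positive numbers $\lambda(E_v)$, for $v\in P$, take only finitely many values.
By the second inequality, $P$ is finite.

Let $B=\{w,w^{-1}\}$. The words $va\in S$ with $v\in P$ are those of
$P\setminus B$ together with those of $\partial P$. Using~\eqref{eq:r}, whether
$w$ is empty or not, we obtain
\[
\Card(\partial P)=\Card(B)+\sum_{v\in P}\bigl(r(v)-1\bigr)
=2+\sum_{v\in P}e(v)\le 2+d(2k-2).\qedhere
\]
\end{proof}

\subsection{Past and future}

The absence of connections is used only in the next statement.

\begin{lemma}\label{lem:constant}
Assume that $T$ has no connection, and let $H$ be a subgroup of $F_A$. For
$z\in\Omega$, let $K(z)$ be subsets of $F_A/H$, not all empty, such that
\begin{enumerate}
\item[\rm(i)] $K(\sigma_2z)=K(z)$ and $K(z)=a_0(z)K(Tz)$;
\item[\rm(ii)] for some integer $M$, the set $K(z)$ depends only on
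$a_0(z)\cdots a_{M-1}(z)$.
\end{enumerate}
Then $K(z)=F_A/H$ for all $z\in\Omega$.
\end{lemma}

\begin{proof}
Write $\Omega=D\times\{0,1\}$, where $D$ is dense in $I$. By (i), we may regard
$K$ as a function on $D$.

Let $x$ be any point of $I$ and let $z=(x,0)$. At least one of $z$ and
$\sigma_2z$ has a forward orbit which avoids $\Sigma$. Indeed, if $T^nz=s$ and
$T^m\sigma_2z=s'$ with $s,s'\in\Sigma$ and $m,n\ge0$, then
$T^{m+n}\sigma_2s'=s$ by~\eqref{eq:reverse}, which is a connection. Since $T$ is
continuous on the open intervals $I_a$, the word $a_0\cdots a_{M-1}$ is constant
near that one of the two points. By (ii), $x$ has a neighborhood $V$ such that
$K$ is constant on $V\cap D$.

As $D$ is dense, $K$ thus extends to a locally constant function on $I$. As $I$
is connected, $K$ takes a single value $C$, which is nonempty. Every letter $a$
is $a_0(z)$ for some $z\in\Omega$, so $C=aC$ by (i). Since $F_A$ is transitive
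on $F_A/H$, we conclude that $C=F_A/H$.
\end{proof}

\section{Return words and subgroups}\label{sec:return}

Each of the two theorems now follows from a choice of $P$ and a choice of $K$.

\subsection{Return words and the free group}

\begin{definition}[Mixed first return words]
Let $w\in S$. By an \emph{occurrence} we mean an occurrence of $w$ or of
$w^{-1}$. The set $\CR_S(w)$ of \emph{complete first return words} consists of
the words of $S$ with exactly two occurrences, one as a prefix and the other as
a suffix. For $u\in\CR_S(w)$, let $N(u)$ be obtained from $u$ by deleting the
first occurrence if it is $w$, and the second one if it is $w^{-1}$. The words
$N(u)$ form the set $\MR_S(w)$ of \emph{mixed first return words} to $w$.
\end{definition}

The two deleted parts never overlap, since a suffix of $w$ which is a prefix of
$w^{-1}$ is its own inverse, and hence is empty. The set $\CR_S(w)$ is symmetric
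and $N(u^{-1})=N(u)^{-1}$, so $\MR_S(w)$ is symmetric too.

\begin{theorem}[\cite{BDDPRR}]\label{thm:return}
If $T$ is a linear involution without connection, with natural coding $S$, then
$\MR_S(w)$ is a symmetric basis of $F_A$ for every $w\in S$.
\end{theorem}

\begin{proof}
Since $\MR_S(\varepsilon)=A\cup A^{-1}$, we may assume $w\ne\varepsilon$. Let
$P$ be the set of words of $S$ which begin with an occurrence and contain no
other one. It is rooted at $w$, none of its words is a proper suffix of another,
and $\partial P=\CR_S(w)$. By Lemma~\ref{lem:count} with $d=1$, all words of $P$
are shorter than some integer $L$, and
\begin{equation}\label{eq:card}
\Card(\MR_S(w))\le\Card(\CR_S(w))\le 2k.
\end{equation}
By $(\ast)$, it remains to show that the subgroup $H$ generated by $\MR_S(w)$ is
$F_A$.

In the coding of $z\in\Omega$, we mark the end of each occurrence of $w$ and the
beginning of each occurrence of $w^{-1}$. That is, $n\in\Z$ is a \emph{mark} of
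$z$ if $a_{n-|w|}\cdots a_{n-1}=w$ or $a_n\cdots a_{n+|w|-1}=w^{-1}$. Set
\[
K(z)=\{g_n(z)H\mid n\text{ is a mark of }z\}.
\]
Two consecutive occurrences span a word $u\in\CR_S(w)$, and their marks $i,j$
satisfy $g_i^{-1}g_j=N(u)\in H$. Hence $K(z)$ has at most one element.

Let us check the hypotheses of Lemma~\ref{lem:constant}. Some $K(z)$ is
nonempty, since $w\in S$. The marks of $\sigma_2z$ are the integers $-n$, and
those of $Tz$ are the integers $n-1$, where $n$ runs over the marks of $z$. So
(i) follows from~\eqref{eq:g}.

If an occurrence begins at position $p$, then $a_p\cdots a_{p+L-1}\notin P$, so
another one begins less than $L$ positions later. The same remark for
$\sigma_2z$ gives another one less than $L$ positions earlier. Thus, if the
coding of $z$ has any occurrence, it has one inside $a_0\cdots a_{2L-1}$.
Consequently $K(z)$ is empty if this word has no occurrence, and otherwise
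$K(z)=\{a_0\cdots a_{n-1}H\}$, where $n$ is the mark of its first occurrence.
This proves (ii) with $M=2L$.

By Lemma~\ref{lem:constant}, $F_A/H=K(z)$ has at most one element. Thus $H=F_A$.
\end{proof}

The proof also gives back two other facts from~\cite{BDDPRR}, the second of
which is derived there from minimality.

\begin{corollary}
Under the same hypotheses, $\CR_S(w)$ has exactly $2k$ elements, and every long
enough word of $S$ contains $w$ or $w^{-1}$.
\end{corollary}

\begin{proof}
This is clear for $w=\varepsilon$. Otherwise, equality holds in~\eqref{eq:card},
and since no $K(z)$ is empty, every word of $S$ of length $2L$ has an
occurrence.
\end{proof}

\begin{example}
Take the involution of~\cite[Example 4.1]{BDDPRR}, and write $\bar a$ for
$a^{-1}$. The two copies of $]0,1[$ carry the labels $a,b,\bar b$ and
$c,\bar c,\bar a$, in this order. The intervals $I_b$ and $I_c$ have length
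$(3-\sqrt5)/2$, and $\sigma_1$ is a translation on $I_a$ and a symmetry on $I_b$
and $I_c$. For $w=c$, one finds
\[
P=\{c,\ cb,\ c\bar b,\ cb\bar a,\ \bar c,\ \bar ca,\ \bar cb,\
\bar ca\bar b,\ \bar cb\bar a\}.
\]
The four division points lie in $E_c$, $E_{cb}$, $E_{\bar c}$ and
$E_{\bar ca\bar b}$. Hence there are $2+4$ complete first return words, and they
give
\[
\MR_S(c)=\{b,\ \bar b,\ b\bar ac,\ \bar ca\bar b,\ \bar cb\bar ac,\
\bar ca\bar bc\}.
\]
\end{example}

\subsection{Prime words and subgroups of finite index}

\begin{definition}[Prime words]
Let $G$ be a subgroup of $F_A$. A nonempty word of $G\cap S$ is \emph{prime}
with respect to $G$ if none of its nonempty proper prefixes lies in $G$.
\end{definition}

By repeatedly removing the shortest nonempty prefix in $G$, one writes each word
of $G\cap S$ as a product of prime words. The set of prime words is symmetric,
since for $uv\in G$ one has $u\in G$ if and only if $v\in G$.

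\begin{theorem}[\cite{BDDPRR}]\label{thm:prime}
If $T$ is a linear involution without connection, with natural coding $S$, and
$G$ has finite index in $F_A$, then the prime words with respect to $G$ form a
symmetric basis of $G$.
\end{theorem}

\begin{proof}
Let $d$ be the index of $G$, and let $P$ be the set of words of $S$ with no
nonempty prefix in $G$. It is rooted at $\varepsilon$, and $\partial P$ is the
set of prime words. If $v$ and $tv$ are in $P$ with $t$ nonempty, then
$t\notin G$, so $Gtv\ne Gv$. Hence no word has more than $d$ suffixes in $P$. By
Lemma~\ref{lem:count}, all words of $P$ are shorter than some integer $L$, and
there are at most $2+d(2k-2)$ prime words. By $(\ast)$, it remains to show that
the subgroup $H$ which they generate is $G$. We know that
$G\cap S\subset H\subset G$.

For $z\in\Omega$, set
\[
K(z)=\{g_n(z)H\mid n\in\Z\}.
\]
These sets are nonempty, and satisfy (i) by~\eqref{eq:g}. For each $i\in\Z$, the
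word $a_i\cdots a_{i+L-1}$ has a nonempty prefix in $G\cap S$, so $g_jH=g_iH$
for some $j$ with $i<j\le i+L$. The same remark for $\sigma_2z$ gives such a $j$
with $i-L\le j<i$. Therefore $K(z)=\{g_nH\mid 0\le n\le L\}$, which proves (ii)
with $M=L$.

By Lemma~\ref{lem:constant}, $K(z)=F_A/H$. So for $g\in G$ there is $n$ with
$gH=g_nH$. Then $g_n\in G\cap S\subset H$, and thus $g\in H$.
\end{proof}

\end{document}
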